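\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}

\title{Absorbing sets in coalition formation games:\\ an exact characterization and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonifacio, Inarra and Neme state that the absorbing sets of a coalition formation game correspond to its reduced forms. We show that both directions of this statement fail, and we prove a characterization that holds in every game, also with indifferences. We then determine when absorbing sets can be recognized efficiently. In roommate problems with strict preferences this takes polynomial time. It is PSPACE-complete as soon as coalitions may have three members and each agent may belong to two permissible coalitions, and so is deciding convergence to stability. Hence no efficiently checkable notion of reduced form exists unless the polynomial hierarchy equals PSPACE. With indifferences, recognition is PSPACE-complete already for pairs.
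\end{abstract}

\section{Introduction}

In a coalition formation game each agent ranks the groups she might join. A stable coalition structure need not exist, and when it does, agents who deviate myopically need not find it. The long-run outcomes of such deviations are the absorbing sets: the minimal collections of coalition structures that no deviation leaves.

For roommate problems with strict preferences much is known. If a stable matching exists, one can be reached from every matching (Diamantoudi et al., 2004). In general, the absorbing sets are indexed by certain stable partitions in the sense of Tan (1991), as shown by Inarra et al.\ (2013). Bonifacio, Inarra and Neme (2024), henceforth BIN, propose an extension to all games.\footnote{We use the definitions and numbering of arXiv:2009.11689.} Their Theorem 1 identifies absorbing sets with ``reduced forms''. These divide the agents among fixed coalitions, ``generalized rings'' and a set of singletons.

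The game in Table \ref{tab} shows the difficulty. Eight agents sit at a round table, and any three neighbors may form a coalition.

\begin{table}[h]\centering\small
\begin{tabular}{cccccccc}\toprule
\bf1&\bf2&\bf3&\bf4&\bf5&\bf6&\bf7&\bf8\\\midrule
812&123&234&345&456&567&678&781\\
781&812&123&234&345&456&567&678\\
123&234&345&456&567&678&781&812\\
1&2&3&4&5&6&7&8\\\bottomrule
\end{tabular}
\caption{The round table.}\label{tab}
\end{table}

\noindent The structure with coalitions $123$ and $567$ is stable. From $\{123,456\}$, however, the only deviation leads to $\{456,781\}$, then to $\{781,234\}$, and so on around the table forever. Two rings of coalitions turn on the same agents, and each keeps the other from settling. This game has no generalized ring at all, so its non-trivial absorbing set comes from no reduced form.

We obtain three results.
\begin{itemize}
\item In every game, an absorbing set is determined by its structures with the fewest non-singleton coalitions. These form a ``skeleton'', in which a constant number of coalitions circulate without colliding. Skeletons and absorbing sets correspond one to one (Theorem \ref{char}).
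\item In roommate problems with strict preferences, a skeleton is a product of small independent factors, much as BIN envisage. Membership in an absorbing set can be tested in polynomial time (Theorem \ref{room}).
\item With coalitions of three agents, absorbing sets can reproduce the cycles of any Boolean circuit (Theorem \ref{univ}). We classify the complexity of recognizing absorbing sets for all bounds on coalition size and on the length of preference lists, with and without indifferences (Theorem \ref{class}).
\end{itemize}

Several ideas come from earlier work. Hoefer and Wagner (2014) treat coalitions as moving markers, and use the fact that extra markers only restrict movement, in games with correlated preferences. Our protected classes with one member are the admissible sets of Dung (1995). Mirrokni and Skopalik (2009) prove PSPACE-completeness for the analogous sink equilibria of strategic games. Brandt et al.\ (2023) and Zech and Bullinger (2025) prove hardness of convergence for single-agent deviations in hedonic games. The construction behind Theorem \ref{univ} uses techniques from asynchronous circuit design, in particular a flip-flop that signals completion (Varshavsky, 1990; Manohar and Martin, 1995). Its additional features are that each coalition meets at most three others and that it recovers from every initial structure. The proof for indifferences starts from Hearn and Demaine (2005) and passes through the rerouting of disjoint paths (cf.\ Ito et al., 2023).

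Section \ref{prelim} fixes notation. Section \ref{sec3} gives the characterization, compares it with reduced forms, and specializes it to roommate problems. Section \ref{sec4} treats convergence to stability and complexity, and Section \ref{final} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{prelim}

Let $N$ be a finite set of agents. Each agent $i$ has a complete and transitive preference $\succsim_i$ over the coalitions containing her. Preferences are strict unless we say that indifferences are allowed. A coalition with at least two members is \emph{permissible} if each member strictly prefers it to being alone, and $\K$ is the set of permissible coalitions. As the input of an algorithm, a game is given by the agents' rankings of $\K$.

A \emph{coalition structure} is a partition of $N$ into permissible coalitions and singletons. We omit the singletons. Thus a structure $\pi$ is a family of disjoint members of $\K$, and $|\pi|$ is their number.

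For distinct $C,D\in\K$, we say that $D$ \emph{impedes} $C$ if $D\succsim_i C$ for some $i\in C\cap D$. We write $C\succ D$, and say that $C$ is \emph{preferred} to $D$, if they meet and $D$ does not impede $C$. A \emph{ring} is a cyclic sequence of at least three distinct coalitions, each preferred to the previous one.

A coalition $C\in\K\setminus\pi$ \emph{blocks} $\pi$ if no member of $\pi$ impedes it. The process may then \emph{move} to
\[
\pi+C=\{C\}\cup\{D\in\pi: D\cap C=\emptyset\}.
\]
Abandoned agents become single, as in BIN and in the $\gamma$-model of Hart and Kurz (1983). We say that $\pi$ \emph{leads to} $\pi'$ if zero or more moves take $\pi$ to $\pi'$. A structure is \emph{stable} if nothing blocks it. A set of structures is \emph{closed} if no move leaves it.

\begin{definition}
An \textbf{absorbing set} is a minimal non-empty closed set. It is \textbf{trivial} if it consists of one stable structure. A game \textbf{converges to stability} if every structure leads to a stable one.
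\end{definition}

\begin{remark}\label{facts}
(i) Every non-empty closed set contains an absorbing set, and it contains each absorbing set that it meets. The members of an absorbing set lead to one another.

(ii) If $\pi\subseteq\pi'$, then $\pi$ leads to $\pi'$, since the missing coalitions can be formed one at a time.
\end{remark}

\section{A characterization of absorbing sets}\label{sec3}

\subsection{Protected classes}

The move from $\pi$ to $\pi+C$ is an \emph{addition}, a \emph{replacement} or a \emph{collision} according as $C$ meets no member, exactly one member, or several members of $\pi$.

\begin{definition}
A non-empty set $\F$ of structures is a \textbf{protected class} if
\begin{enumerate}[(i)]
\item no member of $\F$ admits a collision, and
\item no replacement leaves $\F$, and each member can be reached from each other member by replacements.
\end{enumerate}
Its members have a common cardinality, the \textbf{rank} of $\F$. Its \textbf{span} is
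\[
\langle\F\rangle=\{\pi:\ \pi\supseteq\kappa\text{ for some }\kappa\in\F\}.
\]
A \textbf{skeleton} is a protected class whose span contains no member of a protected class of larger rank.
\end{definition}

A protected class is generated by any one of its members, and additions play no role in it. The \emph{replacement graph} of $\F$ has as vertices the coalitions that occur in $\F$. It has an arc from $D$ to $C$ if $C$ replaces $D$ in some member of $\F$.

\begin{proposition}\label{rings}
Allow indifferences. Each connected component of the replacement graph of a protected class is either a \textbf{fixed coalition}, which belongs to every member, or a \textbf{ring component}, which is a strongly connected union of rings. All members of the class have the same number of coalitions in any given component.
\end{proposition}

\begin{proof}
Every replacement is part of a closed sequence of replacements. Along that sequence each coalition is formed as often as it is dissolved, so the arcs used decompose into directed cycles. These are rings, because an arc from $D$ to $C$ implies $C\succ D$ and $\succ$ is asymmetric. Hence every connected component is strongly connected. Finally, a replacement exchanges two coalitions of the same component.
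\end{proof}

\subsection{The characterization result}

\begin{theorem}\label{char}
In every coalition formation game, with or without indifferences, $\F\mapsto\langle\F\rangle$ is a bijection from skeletons to absorbing sets. Its inverse sends an absorbing set to its members of minimum cardinality. The set $\langle\F\rangle$ is trivial if and only if $\F$ has no ring component.
\end{theorem}

The proof is in Appendix \ref{appA}. As an illustration, the game in Table 1 of BIN has an absorbing set with fourteen structures. Its skeleton is $\{\{45,78\},\{46,78\},\{56,78\}\}$, and the fourteen structures are exactly the extensions of these three.

\subsection{Comparison with reduced forms}

In BIN, a coalition \emph{breaks} a disjoint family if it meets some member and is preferred to every member it meets. A \emph{generalized ring} is a set $\B\subseteq\K$, connected by chains of $\succ$, in which every maximal disjoint subfamily is broken by a member of $\B$. A \emph{reduced form} divides the agents among generalized rings, single coalitions and a set of singletons, subject to two conditions. The first restricts the outside coalitions that break a maximal disjoint subfamily of a component. The second concerns coalitions within the set of singletons.

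Their Theorem 1 and Proposition 4 assert a bijection between reduced forms and absorbing sets, under which the non-trivial absorbing sets correspond to the reduced forms containing a generalized ring. Their Proposition 2 deduces that a game with a stable structure converges to stability if and only if no reduced form contains a generalized ring. The next two examples refute both directions of both statements.

\begin{example}[A non-trivial absorbing set without a generalized ring]
In Table \ref{tab}, write $T_k=\{k,k+1,k+2\}$ modulo 8. Then $T_k$ impedes exactly $T_{k-1}$, $T_{k+1}$ and $T_{k+2}$, and the only instances of $\succ$ are $T_k\succ T_{k+2}$. So each $\{T_k,T_{k+4}\}$ is stable. The structure $\{T_k,T_{k+3}\}$ is blocked only by $T_{k+6}$, which yields $\{T_{k+3},T_{k+6}\}$. These eight structures therefore form an absorbing set, and the game does not converge.

Now let $\B\subseteq\K$ be non-empty. If $\B$ contains some $\{T_k,T_{k+4}\}$, this is a maximal disjoint subfamily that nothing breaks. Otherwise $\succ$ is acyclic on $\B$. Select a member to which no remaining member is preferred, discard all members that meet it, and repeat. The selected coalitions form a maximal disjoint subfamily that no member of $\B$ breaks. Thus there is no generalized ring. \hfill$\Diamond$
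\end{example}

\begin{example}[A reduced form without an absorbing set]
Consider the following game.
\[
\begin{array}{ccccc}\toprule
\mathbf1&\mathbf2&\mathbf3&\mathbf4&\mathbf5\\\midrule
1245&23&13&45&1245\\
13&1245&23&1245&45\\
1&2&3&4&5\\\bottomrule
\end{array}
\]
The members of $\B=\{1245,13,23\}$ meet pairwise, and $1245\succ13\succ23\succ1245$. So $\B$ is a generalized ring, and it covers all agents. The only other permissible coalition, $45$, breaks no subfamily of $\B$, because agent 5 prefers $1245$. Hence $\{\B\}$ is a reduced form.

However, $\{1245\}$ moves to $\{23\}$, which moves to $\{13\}$, which moves to the stable structure $\{13,45\}$. The structures $\emptyset$, $\{45\}$ and $\{23,45\}$ also lead there. The game converges to stability, and no absorbing set contains $1245$. \hfill$\Diamond$
\end{example}

\subsection{Skeletons in roommate problems}

A \emph{roommate problem} is a game whose permissible coalitions are pairs. The \emph{product} of protected classes on disjoint sets of agents consists of all unions of one member from each class.

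\begin{theorem}\label{room}
In a roommate problem with strict preferences, every skeleton consists of its fixed pairs together with a product of protected classes of the remaining game, on disjoint sets of agents. Each factor either has rank one, or is generated by the near-perfect matchings of a ring on an odd set $Q$ of agents and has at most $2|Q|$ members. Whether a given matching belongs to an absorbing set can be decided in polynomial time.
\end{theorem}

The proof is in Appendix \ref{appB}. The two kinds of factor are the counterparts of the non-compact and compact generalized rings of BIN.

\section{Application: Convergence to stability}\label{sec4}

Theorem \ref{char} gives the correct convergence criterion.

\begin{corollary}\label{conv}
A game, with or without indifferences, converges to stability if and only if no skeleton has a ring component. In particular, a game without rings converges.
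\end{corollary}

The second sentence shows that those applications in BIN that rest on the absence of rings remain valid. We now ask whether the criterion can be made simpler.

\subsection{Absorbing sets and Boolean circuits}

Call a game \emph{sparse} if preferences are strict, permissible coalitions have at most three members, each agent belongs to at most two of them, and any two of them share at most one agent.

\begin{theorem}\label{univ}
Let $f:\{0,1\}^n\to\{0,1\}^n$ be given by a circuit with $s$ two-input NOR gates. There are sparse games $\Gamma_f$ and $\Gamma_f^*$ with $O(n+s)$ agents, and in each of them distinct structures $\pi_x$ for $x\in\{0,1\}^n$, with the following properties. The games and each $\pi_x$ are computable in polynomial time.
\begin{enumerate}[(i)]
\item In $\Gamma_f$, every structure leads to some $\pi_x$. From $\pi_x$ onward exactly one move is possible at each step, this move is a replacement, and the next structure of the form $\pi_y$ is $\pi_{f(x)}$. Hence absorbing sets correspond one to one to cycles of $f$, and $\pi_x$ belongs to an absorbing set if and only if $x$ lies on a cycle.
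\item The game $\Gamma_f^*$ has a stable structure, and every structure leads to a stable structure or to some $\pi_x$. If the first coordinate of $f(x)$ is $1$, then $\pi_x$ is stable. Otherwise the process runs from $\pi_x$ to $\pi_{f(x)}$ as in (i).
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{appC}. The first consequence needs no complexity assumption.

\begin{corollary}
(i) There are sparse games with $2^{\Omega(|N|)}$ absorbing sets whose skeletons all have the same replacement graph.

(ii) There are sparse games that converge to stability, but in which every path from some structure to a stable one has length $2^{\Omega(|N|)}$.
\end{corollary}

\begin{proof}
For (i), let $f$ negate every coordinate, using the gates $\mathrm{NOR}(x_i,x_i)$. It has $2^{n-1}$ cycles, each of length two. Along any of them, each register of Appendix \ref{appC} reads $(0,0)$ once and $(1,1)$ once, and changes its value both times. So the same replacements occur in all absorbing sets of $\Gamma_f$.

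For (ii), let $f$ add one modulo $2^n$, with the first coordinate as the most significant bit. This takes $O(n)$ gates. Start from $\pi_0$ in $\Gamma_f^*$.
\end{proof}

Both bounds are optimal up to the constant in the exponent, since a sparse game has $|\K|\le|N|$.

\subsection{The complexity of absorbing sets}

We consider three problems. \textsc{Membership} asks whether a given structure belongs to an absorbing set. \textsc{Path} asks whether it leads to a stable structure. \textsc{Convergence} asks whether the game converges to stability.

\begin{theorem}\label{class}
Fix $k\ge2$ and $\ell\ge1$. Consider the games in which permissible coalitions have at most $k$ members and each agent belongs to at most $\ell$ of them.
\begin{enumerate}[(i)]
\item With strict preferences, all three problems are solvable in polynomial time if $k=2$ or $\ell=1$. Otherwise all three are PSPACE-complete, even for sparse games. \textsc{Convergence} remains so for sparse games that have a stable structure.
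\item With indifferences, \textsc{Membership} and \textsc{Path} are solvable in polynomial time if $\ell=1$ or $k=\ell=2$. Otherwise both are PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Savitch's theorem, whether one structure leads to another can be decided in polynomial space. Enumerating structures then puts all three problems in PSPACE.

\emph{Easy cases.} If $\ell=1$, the permissible coalitions are disjoint and $\{\K\}$ is the only absorbing set. Let $k=2$ with strict preferences. Theorem \ref{room} solves \textsc{Membership}. By Diamantoudi et al.\ (2004), the other two problems amount to the existence of a stable matching, which is decidable in polynomial time (Tan, 1991).

If $k=\ell=2$ with indifferences, the permissible pairs form disjoint paths and cycles, which evolve independently. A component that contains a ring is that ring, so its preferences are strict. Any other component has only trivial absorbing sets, by Corollary \ref{conv}.

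\emph{Hard cases.} Fix a deterministic polynomial-space machine and an input. Let $x$ consist of a flag (the first coordinate), a machine configuration, and a binary counter whose range exceeds the running time. Let $x^\circ$ have flag $0$, the initial configuration, and counter $0$. Define $f$ as follows.
\begin{itemize}
\item If the flag is $1$ or the configuration is accepting, then $f(x)=(1,0,\dots,0)$.
\item Otherwise, if the counter is full, then $f(x)=x^\circ$.
\item Otherwise $f$ increments the counter and performs one step of the machine, leaving rejecting or malformed configurations unchanged.
\end{itemize}
This map has a polynomial-size circuit. If the machine accepts, every orbit ends at $(1,0,\dots,0)$. If it does not, $x^\circ$ lies on a cycle along which the flag is $0$. By Theorem \ref{univ}, acceptance is therefore equivalent to each of the following: $\pi_{x^\circ}$ belongs to no absorbing set of $\Gamma_f$; $\pi_{x^\circ}$ leads to a stable structure in $\Gamma_f^*$; and $\Gamma_f^*$ converges. Since PSPACE is closed under complement, this settles $k\ge3$, $\ell\ge2$.

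The remaining case, $k=2$ and $\ell\ge3$ with indifferences, is proved in Appendix \ref{appD}.
\end{proof}

\begin{corollary}\label{nogo}
Suppose that a sparse game has a non-trivial absorbing set if and only if there is an object of polynomial size satisfying a condition that can be checked in the polynomial hierarchy. Then the polynomial hierarchy equals PSPACE.
\end{corollary}

\begin{proof}
The hypothesis puts the complement of \textsc{Convergence} in the polynomial hierarchy.
\end{proof}

A reduced form has polynomial size, and its definition uses a bounded number of quantifiers over sets of coalitions. So, barring this collapse, no adjustment of the definitions that keeps these two features can restore the characterization of BIN.

\section{Final remarks}\label{final}

Every absorbing set is built from fixed coalitions and ring components, with the remaining agents free to form further coalitions. What a reduced form omits is how the circulating coalitions are positioned relative to one another. With pairs and strict preferences, this information splits into small independent pieces. With triples it can encode any polynomial-space computation. A skeleton may be exponentially large and hard to recognize, and Theorem \ref{class} shows that the difficulty lies in the absorbing sets themselves.

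For strict preferences the classification is complete. For indifferences, an extension that BIN leave open, one case remains: we do not determine the complexity of \textsc{Convergence} for pairs when $\ell\ge3$. We also do not treat the dynamics in which abandoned agents stay together.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Bir\'o, P. and G. Norman (2013): ``Analysis of stochastic matching markets,'' \emph{International Journal of Game Theory}, 42, 1021--1040.
\item Bonifacio, A. G., E. Inarra, and P. Neme (2024): ``A characterization of absorbing sets in coalition formation games,'' \emph{Games and Economic Behavior}, 148, 1--22.
\item Brandt, F., M. Bullinger, and A. Wilczynski (2023): ``Reaching individually stable coalition structures,'' arXiv:2211.09571.
\item Diamantoudi, E., E. Miyagawa, and L. Xue (2004): ``Random paths to stability in the roommate problem,'' \emph{Games and Economic Behavior}, 48, 18--28.
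\item Dung, P. M. (1995): ``On the acceptability of arguments and its fundamental role in nonmonotonic reasoning, logic programming and $n$-person games,'' \emph{Artificial Intelligence}, 77, 321--357.
\item Hart, S. and M. Kurz (1983): ``Endogenous formation of coalitions,'' \emph{Econometrica}, 51, 1047--1064.
\item Hearn, R. A. and E. D. Demaine (2005): ``PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation,'' \emph{Theoretical Computer Science}, 343, 72--96.
\item Hoefer, M. and L. Wagner (2014): ``Matching dynamics with constraints,'' arXiv:1409.4304.
\item Inarra, E., C. Larrea, and E. Molis (2008): ``Random paths to $P$-stability in the roommate problem,'' \emph{International Journal of Game Theory}, 36, 461--471.
\item Inarra, E., C. Larrea, and E. Molis (2013): ``Absorbing sets in roommate problems,'' \emph{Games and Economic Behavior}, 81, 165--178.
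\item Ito, T., Y. Iwamasa, N. Kakimura, Y. Kobayashi, S. Maezawa, Y. Nozaki, Y. Okamoto, and K. Ozeki (2023): ``Rerouting planar curves and disjoint paths,'' \emph{Proceedings of ICALP}.
\item Manohar, R. and A. J. Martin (1995): ``Quasi-delay-insensitive circuits are Turing-complete,'' Caltech Technical Report CS-TR-95-11.
\item Mirrokni, V. and A. Skopalik (2009): ``On the complexity of Nash dynamics and sink equilibria,'' arXiv:0902.0382.
\item Tan, J. J. M. (1991): ``A necessary and sufficient condition for the existence of a complete stable matching,'' \emph{Journal of Algorithms}, 12, 154--178.
\item Varshavsky, V. I., ed. (1990): \emph{Self-Timed Control of Concurrent Processes}, Kluwer.
\item Zech, V. and M. Bullinger (2025): ``Deviation dynamics in cardinal hedonic games,'' arXiv:2511.11531.
\end{list}}

\appendix

\section{Proof of Theorem \ref{char}}\label{appA}

\begin{lemma}\label{track}
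If $\kappa\subseteq\pi$ and $\pi$ leads to $\pi'$, then a sequence of replacements and collisions takes $\kappa$ to a subset of $\pi'$. In particular, the span of a protected class is closed.
\end{lemma}

\begin{proof}
It suffices to consider one move, $\pi'=\pi+C$. If $C$ meets no member of $\kappa$, then $\kappa\subseteq\pi'$. Otherwise $C$ blocks $\kappa$, because no member of $\pi$ impedes it. This move is a replacement or a collision, and $\kappa+C\subseteq\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Let $\A$ be an absorbing set, and let $\F_\A$ consist of its members of minimum cardinality $r$. A collision lowers cardinality and a replacement preserves it. So members of $\F_\A$ admit no collision, and no replacement leaves $\F_\A$.

Take $\kappa\in\F_\A$ and $\pi\in\A$. Since $\kappa$ leads to $\pi$, Lemma \ref{track} shows that replacements alone take $\kappa$ to some $\kappa'\in\F_\A$ with $\kappa'\subseteq\pi$. If $\pi\in\F_\A$, then $\kappa'=\pi$. Thus $\F_\A$ is a protected class and $\A\subseteq\langle\F_\A\rangle$. Equality follows from Remark \ref{facts}(ii).

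If a protected class $\F'$ has a member in $\A$, then the closed set $\langle\F'\rangle$ contains $\A$, so $\F'$ has rank at most $r$. Hence $\F_\A$ is a skeleton.

Conversely, let $\F$ be a skeleton. The closed set $\langle\F\rangle$ contains an absorbing set $\A$. Each member of $\F_\A$ contains a member of $\F$, and the rank of $\F_\A$ cannot exceed that of $\F$. So the two classes share a member, and therefore coincide. Thus $\langle\F\rangle=\A$.

Finally, a skeleton with a ring component has several members, so its span is non-trivial. A skeleton without one has a single member $\kappa$. A move within $\langle\{\kappa\}\rangle$ forms a coalition outside $\kappa$, so no move in this absorbing set ends at $\kappa$. Hence the set is $\{\kappa\}$.
\end{proof}

\section{Proof of Theorem \ref{room}}\label{appB}

The phrase ``$u$ prefers $w$ to $v$'' presupposes that the pair $uw$ is permissible. A \emph{stable partition} is a permutation $u\mapsto u^+$ of the agents, with inverse $u\mapsto u^-$, such that $uu^+$ is permissible or $u^+=u$; $u^-\succsim_u u^+$; and no permissible pair $uw$ has both $w\succ_u u^+$ and $u\succ_w w^+$. We use two published results.
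\begin{enumerate}
\item[(T)] A stable partition exists and can be computed in polynomial time. All stable partitions have the same odd cycles, including those of length one. Even cycles can be split into cycles of length two (Tan, 1991).
\item[(I)] Every matching leads to a matching that, for some stable partition, consists of pairs $uu^+$ and leaves single exactly one agent of each odd cycle and nobody else (Inarra et al., 2008; see also Bir\'o and Norman, 2013).
\end{enumerate}

Call a matching $\Psi$ \emph{firm} if $\{\Psi\}$ is a protected class. This means that whenever an agent matched in $\Psi$ prefers $w$ to her partner, $w$ is matched in $\Psi$ and prefers her own partner. A firm matching together with a stable partition of the other agents is a stable partition. By (T), firm matchings therefore avoid all odd cycles.

The fixed pairs of a skeleton $\F$ form a firm matching. Indeed, an agent who is matched in all members of $\F$ can only improve along replacements, so her partner never changes. Thus every agent $w$ outside the fixed pairs is single in some member. If an agent of a fixed pair preferred such a $w$, or if two agents of fixed pairs preferred each other, a fixed pair would be dissolved.

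No pair that meets a firm matching can form while that matching is present, so its agents may be deleted. We therefore assume in Steps 1--3 that $\F$ has no fixed pairs. Then no member of $\A=\langle\F\rangle$ contains a non-empty firm matching.

By (I), choose $\mu\in\A$ and the corresponding stable partition, splitting even cycles along $\mu$. Call cycles of length two \emph{couples}, and odd cycles of length at least three \emph{odd rings}. A matching is \emph{aligned} if it consists of pairs $uu^+$. Since $\mu$ contains a member of $\F$, there is an aligned member of $\F$.

On an odd ring, if $u$ is single and $u^+u^{++}$ is present, then $uu^+$ replaces it. By such \emph{rotations}, $j$ aligned pairs on an odd ring can be brought to any $j$ disjoint aligned positions.\footnote{Assign targets in cyclic order, each far enough behind its pair. If every pair short of its target were directly behind another pair in the direction of travel, that pair would also be short of its target. Continuing around the ring, no agent would be single, which is impossible on an odd ring.}

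\begin{lemma}\label{coll}
Let $\kappa\in\F$ and let $Q$ be an odd ring. Suppose that some pair of $\kappa$ meets $Q$, and that all such pairs are aligned. Then no matched agent $u\notin Q$ prefers an agent $w\in Q$ to her partner.
\end{lemma}

\begin{proof}
Suppose she does. If $w$ prefers $u$ to $w^+$, rotate until $ww^+$ is present; then $uw$ is a collision. Otherwise rotate until $w$ is single and $w^+w^{++}$ is present. Now $uw$ replaces the pair of $u$, after which $ww^+$ is a collision. Neither can happen in $\F$.
\end{proof}

\paragraph{Step 1: some aligned $\kappa\in\F$ has all its pairs on odd rings.}
Draw an arrow from a couple or odd ring $X$ to another cycle $Y$ if some $u\in X$ prefers some $w\in Y$ to $u^+$. Stability gives $w^+\succ_w u$, so $Y$ is a couple or an odd ring. If an aligned member of $\F$ has a pair on $X$ and none on $Y$, that pair can be \emph{sent} to $Y$: rotate until $uu^+$ is present, form $uw$, and then form $ww^+$.

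Every couple has a path of arrows to an odd ring. Otherwise the couples reachable from it would form a firm subset of $\mu$. Choose an aligned $\kappa\in\F$ that minimizes the sum of the distances from its pairs to odd rings. If some pair lies on a couple, take one at least distance. The next cycle on a shortest path carries no pair, by this choice if it is a couple and by Lemma \ref{coll} if it is an odd ring. Sending the pair there lowers the sum, a contradiction.

\paragraph{Step 2: odd rings carrying several pairs.}
Let $Q$ have $2h+1$ agents and carry $j\ge2$ pairs of $\kappa$. First,
\begin{equation}\label{noout}
\text{no $u\in Q$ prefers an agent outside $Q$ to $u^+$.}
\end{equation}
Otherwise a path of arrows leaves $Q$ and passes through couples, possibly none, to an odd ring $Q'$. Send a pair along it. If $Q'$ carries a pair at that moment, as it does when $Q'=Q$, the last arrow contradicts Lemma \ref{coll}. If not, the pair arrives, and sending a second one gives the contradiction.

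Next, $j=h$. Otherwise, rotate and add one more aligned pair on $Q$, obtaining $\kappa'\in\A$. Since $\kappa'$ leads to the smaller matching $\kappa$, Lemma \ref{track} gives a sequence of replacements from $\kappa'$ followed by a collision. Follow each pair through these replacements. Among the $j+1\ge3$ pairs that start on $Q$, delete one that is not among the two that finally collide. What remains of $\kappa'$ is a member of $\F$, by rotation. The moves of the other pairs are still possible from it and end in a collision, a contradiction.

Now label $Q$ as $1,\dots,2h+1$ with $i^+=i+1$, and rotate its pairs to $\{23,45,\dots\}$. By \eqref{noout} and the absence of collisions, a blocking pair that meets these pairs has the form $1u$ with $u\in Q$. If $u\ne2$, stability shows that agent 1 prefers 2 to $u$. Unless $u=3$, forming $1u$ would then make $12$ a collision. So apart from the rotation $12$, the only possible replacement gives $\{13,45,\dots\}$, with agent 2 single.

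From there, $12$ restores an aligned matching, and $23$ does not block. If $2u$ with $u\in Q$, $u\ge4$, blocked, then agent 2 would prefer 3, and hence 1, to $u$, so $12$ would follow as a collision. By \eqref{noout}, the only matched agent of $Q$ who might prefer an outsider $x$ to her partner is agent 1, and she prefers 2 to $x$. In that case make $x$ single, by rotating the odd ring of $x$ if necessary. Then $1x$, $34$, $23$ are successive replacements and $12$ is a collision. So there is no such $x$.

Thus the aligned near-perfect matchings of $Q$ lie in a protected class that stays inside $Q$ and has at most $2|Q|$ members. Call an odd ring with this property \emph{sealed}.

\paragraph{Step 3: odd rings carrying one pair.}
A \emph{top set} is a minimal non-empty set $T$ of pairs that contains every pair preferred to one of its members. Its single pairs form a protected class of rank one. Distinct top sets involve disjoint sets of agents, since of two pairs that meet, one is preferred. Any matching with no pair in $T$ is blocked by every pair of $T$, and can thus enter the closed span of this class. Hence every member of an absorbing set contains a pair of every top set.

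Let $D$ be the only pair of $\kappa$ on its odd ring, and let $U$ be the set of pairs reachable from $D$ by repeatedly passing to a preferred pair. No pair of $U$ meets another odd ring that carries a pair. Otherwise we could replace $D$ along a shortest such chain, and the last link would contradict Lemma \ref{coll}. Now $U$ contains a top set $T$, and the pair of $\kappa$ in $T$ can only be $D$. So $U=T$.

The classes found in Steps 2 and 3 therefore involve disjoint sets of agents. Their product is a protected class containing $\kappa$, so it equals $\F$. This proves the structural statement.

\paragraph{Step 4: the algorithm.}
Given a matching, find its largest firm subset by repeatedly discarding a pair that violates firmness. Delete the agents of this subset, and let $\pi$ be the remaining matching in the remaining game. The original matching lies in an absorbing set if and only if $\pi$ does. Since $\pi$ has no non-empty firm subset, such an absorbing set has no fixed pairs. We claim that $\pi$ lies in an absorbing set if and only if
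\begin{enumerate}[(a)]
\item the remaining game has no non-empty firm matching, and
\item $\pi$ contains a pair of each top set and a member of the class of each sealed ring.
\end{enumerate}

Suppose $\pi\in\A$. A non-empty firm matching $\Psi$ would avoid the odd rings, so $\kappa\cup\Psi\in\A$, which is impossible. Condition (b) holds for top sets by Step 3. It holds for a sealed ring because $\mu$, and hence all of $\A$, lies in the span of its class.

Conversely, under (a) the skeleton of any absorbing set has no fixed pairs. It is therefore a product of classes of top sets and sealed rings, and by (b) its span contains $\pi$.

Top sets are the terminal strong components of $\succ$. Sealed rings are found by (T) and a search of at most $2|Q|+1$ matchings for each odd ring $Q$. So (b) can be checked in polynomial time.

To check (a), start with $Z=\emptyset$. Remove the agents in $Z$, and every pair $uw$ such that $u$ prefers an agent of $Z$ to $w$. Compute a stable partition of what is left, add the agents of its odd cycles to $Z$, and repeat until there are no odd cycles. By induction every firm matching avoids $Z$: if it does so, it survives the removal, stays firm, and hence avoids the new odd cycles.

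At the end we have a stable matching of what is left that covers all agents outside $Z$. It is firm before the removal. Indeed, suppose $u$ prefers $w$ to her partner. As the pair of $u$ survived, $w\notin Z$ and $u$ prefers no agent of $Z$ to $w$. If $uw$ survived, $w$ prefers her own partner by stability. If not, $w$ prefers an agent of $Z$ to $u$, and her own partner to that agent. Hence (a) holds exactly when $Z$ ends up containing all agents. \qed

\section{Proof of Theorem \ref{univ}}\label{appC}

Let $G$ be a directed graph without loops or opposite arcs, in which each vertex meets two or three arcs. Take the arcs as agents. Each vertex gives one permissible coalition, consisting of the arcs that meet it, and the agent $u\to v$ prefers the coalition of $u$ to that of $v$. This game is sparse, and its structures are the independent sets of $G$.

Call a vertex \emph{on} if it is in the current structure. It blocks exactly when it and all its in-neighbors are off, and we then call it \emph{free}. A move switches a free vertex on and its out-neighbors off.

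\subsection*{The graph}

By adding $O(n)$ gates, we may assume that every output is a gate and that every input is negated by some gate. The vector $u(x)$ of gate values then determines $x$.

There are three \emph{blocks}, indexed modulo 3. Each is a list of \emph{registers}, and each register has two \emph{inputs}, which are registers.
\begin{itemize}
\item Block 0 lists the gates in topological order. The $i$th input of the circuit is the $i$th register of block 2.
\item Block 1 has $n$ registers. Both inputs of the $i$th are the $i$th output gate.
\item Block 2 has $n$ registers. Both inputs of the $i$th are the $i$th register of block 1.
\end{itemize}
So a register of block $j$ is read only by later registers of block $j$ and by block $j+1$.

Each register has vertices $a,b,c$ and $p_v,q_v,m_v,s_v,t_v$ for $v\in\{0,1\}$, with arcs
\[
b\to p_v,\quad p_0\to c\to q_v,\quad p_1\to m_0,\quad q_1\to m_0,\quad q_0\to m_1,\quad m_v\to s_v\to t_v\to a .
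\]
It also has a \emph{loop}, the even cycle
\[
d_0\to e_0\to h_0\to d_1\to e_1\to h_1\to g_0\to g_1\to g_0'\to g_1'\to\cdots\to d_0 ,
\]
attached by the arcs $s_v\to e_v$ and $d_v\to t_{1-v}$. Color the loop alternately, so that $d_v,h_v,g_v$ have color $v$ and $e_v$ has color $1-v$. The loop \emph{holds} $v$ if exactly its vertices of color $v$ are on.

Each pair $(g_0,g_1)$ is a \emph{tap}. A loop has one tap for each use of its register as an input, and one spare tap. A tap used as the first input of a register has arcs $g_v\to p_{1-v}$ into that register. A tap used as the second input has arcs $g_v\to q_{1-v}$.

Let $\beta_j$ be the vertex $b$ of the first register of block $j$. The vertex $a$ of each register points to the vertex $b$ of the next register in its block. The last $a$ of block $j$ points to a new vertex $w_j$, and $w_j\to\beta_{j-1}$. This defines $\Gamma_f$. For $\Gamma_f^*$, add an arc to $w_1$ from the vertex $g_1$ of the spare tap of the first register of block 2. In both graphs each vertex meets two or three arcs, and there are $O(n+s)$ arcs.

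A register is \emph{idle with value $v$} if its loop holds $v$ and its other on vertices are exactly $b,c,m_0,m_1,t_v$. It is \emph{active} if its inputs hold values $\sigma,\tau$, its loop holds $v=\mathrm{NOR}(\sigma,\tau)$, and its other on vertices are exactly $s_v,m_{1-v},a$, together with $p_1,c$ if $\sigma=1$ and $p_0,q_\tau$ if $\sigma=0$. No vertex of an idle register is free, and no vertex of an active register is free except possibly $b$.

In a \emph{checkpoint}, blocks 0 and 1 are idle, block 2 is active, $w_0$ is on, and $w_1,w_2$ are off. A checkpoint $[x,u]$ is determined by the values $x$ of block 2 and the values $u$ of block 0, both arbitrary. Its only free vertex is $w_1$, except that in $\Gamma_f^*$ it is stable if $x_1=1$. Put $\pi_x=[f(x),u(x)]$. The theorem follows from the next two lemmas.

\begin{lemma}
From a non-stable checkpoint $[x,u]$, exactly one move is possible at each step, each move is a replacement, and the next checkpoint is $\pi_x$.
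\end{lemma}

\begin{proof}
Write $y/z$ for a move that switches $y$ on and only $z$ off. If $y$ was the only free vertex, then the free vertices after the move are among the out-neighbors of $z$.

\emph{Activation.} Suppose a register was idle with value $v'$ and its vertex $b$ has just been switched off. Suppose its inputs hold $\sigma,\tau$ and all registers that read it are idle. Let $v=\mathrm{NOR}(\sigma,\tau)$. The taps leave only $p_\sigma$ free and, if $c$ goes off, only $q_\tau$. So the moves are $p_1/m_0$ if $\sigma=1$, and $p_0/c$, $q_\tau/m_v$ if $\sigma=0$. Now $s_v$ is free.

If $v'=v$, then $e_v$ is off and the move is $s_v/t_v$. If $v'\ne v$, then $t_v$ is off and the move is $s_v/e_v$. In that case the vertices of color $v$ come on in turn around the loop. Each switches off its successor, except the last, $d_v$, which switches off $t_{v'}$. No other vertex becomes free meanwhile: $t_v$ is impeded by $s_v$, and a vertex $p$ or $q$ of a reader is off and impeded by that reader's $b$ or $c$.

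In both cases $t_0$ and $t_1$ are now off. So $a$ comes on and switches off the next $b$, or $w_j$. The register is active.

\emph{Release.} Suppose a register was active and the move $b/p_\sigma$ has just occurred. The next moves are $m_0/s_0$ if $\sigma=1$, and $c/q_\tau$, $m_v/s_v$ if $\sigma=0$. Since $e_v$ is impeded by $d_v$, the following move is $t_v/a$. The register is idle with the same value, and the next $b$, or $w_j$, is free.

Starting with $w_1/\beta_0$, whole blocks are therefore processed in this order:
\[
\text{activate }0,\quad\text{release }2,\quad\text{activate }1,\quad\text{release }0,\quad\text{activate }2,\quad\text{release }1 .
\]
While block $j$ is being activated, its later registers and block $j+1$ are idle, as required. The inputs of an active register do not change before it is released. Block 0 computes $u(x)$, block 1 stores the negation of $f(x)$, and block 2 stores $f(x)$.

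In $\Gamma_f^*$, the tail of the extra arc is off at the start. It can come on only while block 2 is being activated, when $w_1$ is off and impeded by the last $a$ of block 1. So this arc has no effect before the next checkpoint.
\end{proof}

\begin{lemma}
In both games every structure leads to a checkpoint.
\end{lemma}

\begin{proof}
To \emph{raise} a vertex is to switch it on if it is free, and otherwise to do nothing. We use two procedures.

\emph{Procedure $R_j$, for $\beta_j$ on.} Treat the registers of block $j$ in order. With $b$ on, raise $c,m_0,m_1$, so that all $p_v,q_v,s_v$ are off. If the whole loop is off, raise one of its vertices. Starting from an on vertex, raise every second vertex around the loop. The loop now holds some $v$. Raise $t_v$, which makes the register idle, and raise the next $b$ if there is one. At the end block $j$ is idle.

\emph{Procedure $A_j$, for $\beta_j$ off.} First raise the tap vertices of each loop of block $j-1$, in their order along the loop. Each has only one in-neighbor, so each tap then has exactly one vertex on. A loop that held a value is unchanged.

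Now treat the registers of block $j$ in order. With $b$ off, raise
\[
p_0,\ p_1,\ c,\ q_0,\ q_1,\ m_0,\ m_1,\ s_0,\ s_1
\]
in this order. Each ends up on exactly when none of its in-neighbors is on. This is the active pattern for the values shown by the two taps, so exactly one $s_v$ is on and $e_v$ is off. Raise the vertices of color $v$ around the loop, starting after $e_v$. Then $t_0$ and $t_1$ are off, and raising $a$ leaves the next $b$, or $w_j$, off. At the end, raise $\beta_{j-1}$. If the loops of block $j-1$ held values, block $j$ is now active.

If $\beta_0$ is off, apply $A_0$, then $R_2$, raise $w_2$, and apply $A_1$. So we may assume that $\beta_0$ is on, and hence that $w_1$ is off. Apply $R_0$ and raise $w_0$, which switches $\beta_2$ off. Apply $A_2$, which switches $\beta_1$ on. Apply $R_1$, and then $A_2$ again.

After $R_0$, the only vertices of block 0 that these steps could switch off are of type $p$ or $q$, and they are already off. So block 0 stays idle. The last $A_2$ leaves block 1 idle, makes block 2 active, and leaves $w_2$ off. We never raise $w_1$, so the argument applies to both games. The result is a checkpoint.
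\end{proof}

\section{Pairs with indifferences}\label{appD}

We prove that \textsc{Membership} and \textsc{Path} are PSPACE-hard for $k=2$ and $\ell=3$ when indifferences are allowed.

We use the following result of Hearn and Demaine (2005). Take a simple cubic graph with edge weights 1 and 2, in which each vertex is an AND vertex (weights $1,1,2$) or an OR vertex (weights $2,2,2$). An orientation is \emph{legal} if every vertex has incoming weight at least 2. Given a legal orientation and an edge $e^*$, it is PSPACE-complete to decide whether $e^*$ can eventually be reversed by reversing one edge at a time through legal orientations.

\paragraph{Step 1: routes.}
We build an acyclic network of \emph{nodes} and \emph{links}. Each edge and each OR vertex is a \emph{variable} $i$, with a source $s_i$ and a terminal $t_i$. There is a node $r_{v,e}$ for each edge $e$ at a vertex $v$, unless $v$ is an AND vertex and $e$ has weight 2. The links are those of the following \emph{routes}.
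\begin{itemize}
\item The route ``$e$ points away from $v$'' is $s_e,r_{v,e},t_e$. In the exceptional case it is $s_e,r_{v,e'},r_{v,e''},t_e$, where $e',e''$ are the other edges at $v$.
\item An OR vertex $v$ has the three routes $s_v,r_{v,e},t_v$, one for each edge $e$ at $v$.
\end{itemize}
Let two routes of each OR vertex pass through a common extra node just before $t_v$, so that no node has more than two incoming links. Insert a node $r_*$ just after the source on the route of $e^*$ that is not used initially. The only paths from $s_i$ to $t_i$ are the routes of $i$.

A \emph{plan} chooses pairwise node-disjoint routes, one for each variable. A choice of routes for the edges extends to a plan exactly when its orientation is legal. Before an edge is turned away from an OR vertex, that vertex can switch to the route of another incoming edge. Hence $e^*$ can be reversed if and only if a plan using $r_*$ can be reached by changing one route at a time.

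\paragraph{Step 2: the game.}
The agents are the vertices of a directed graph, and the permissible pairs are its arcs. Each agent is indifferent among her incoming arcs, is indifferent among her outgoing arcs, and prefers incoming to outgoing ones. So the tail of a blocking arc must be single.

Suppose there is exactly one single agent $u$, the \emph{hole}. An arc $u\to v$ is \emph{available}, that is, blocks, exactly when $v$ is the tail of her current pair $v\to w$. Then $u$ \emph{takes} $v$, and $w$ becomes the hole. If $u,v,w$ form a directed triangle, two more moves in that triangle undo this move.

There are agents $r^+$ for each node, $r^-$ for each node other than a source, $x_\alpha,y_\alpha$ for each link, $x_t$ for each terminal, and $z,x_*,y_*$. For each link $\alpha=(q,r)$ and each terminal $t$ there are triangles
\[
q^+\to x_\alpha\to y_\alpha\to q^+,\qquad y_\alpha\to r^-\to r^+\to y_\alpha,\qquad t^+\to x_t\to z\to t^+ .
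\]
There are also arcs $z\to x_*\to y_*\to r_*^-$ and $r_*^+\to z$.

A plan is represented by the following pairs: $q^+x_\alpha$ and $y_\alpha r^-$ for each used link $\alpha=(q,r)$; $x_\alpha y_\alpha$ for each unused link; $r^-r^+$ for each unused node; all $t^+x_t$; and $x_*y_*$. The hole is $z$. We list all possible moves.

\emph{Rerouting.} If $z$ takes $t_i^+$, then $x_{t_i}$ must take $z$, and the hole is $t_i^+$. From then on the other variables keep their routes, and $i$ has a path from $s_i$, disjoint from them, that is represented in the same way. When its last node is $r$ and the hole is $r^+$, the options are as follows.
\begin{itemize}
\item Take $x_\alpha$ for a link $\alpha=(r,r')$. The hole $y_\alpha$ can take $r^+$, after which $x_\alpha$ must take $y_\alpha$ and nothing has changed. If $r'$ is unused, $y_\alpha$ can instead take $r'^-$, which extends the path.
\item Take $y_\gamma$, where $\gamma=(q,r)$ is the last link of the path. Then $r^-$ must take $r^+$, and we are in the situation just described, with hole $y_\gamma$ and the path shortened to $q$.
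\item If $r$ is a terminal, it is $t_i$, because the other terminals are used. Taking $x_{t_i}$ then gives a plan.
\end{itemize}
No other arc is available. In particular, $r_*^+$ cannot take $z$, who is the head of her pair. All these moves take place in triangles and can be undone. Together they allow exactly the changes of one route.

\emph{Probing.} If $z$ takes $x_*$, the hole is $y_*$. If the plan uses $r_*$, this matching is stable. Otherwise $y_*$ must take $r_*^-$. The hole can then extend and shorten a path from $r_*$ as above, reversibly and without entering a terminal. Its only other option is that $r_*^+$ takes $z$. Then $x_*$ takes $y_*$ and $r_*^-$ takes $r_*^+$, which restores the plan.

So if $e^*$ can be reversed, the initial matching leads to a stable one and, not being stable itself, lies in no absorbing set. Otherwise every matching that it leads to leads back to it. It then lies in a non-trivial absorbing set and leads to no stable matching.

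\paragraph{Step 3: short lists.}
Only agents of type $r^+$, $y_\alpha$ or $z$ have more than three arcs. By the list of moves, each such agent $v$ has two properties.
\begin{itemize}
\item Some outgoing arc is available whenever $v$ is the hole. It leads to an agent $x_\alpha$ or $x_t$ if $v=r^+$, to $q^+$ if $v=y_\alpha$, and to an agent $t^+$ if $v=z$.
\item With at most one exception, each incoming arc is available whenever its tail is the hole. The exceptions are $r^+\to y_\alpha$ and $r_*^+\to z$.
\end{itemize}
If $v$ has $m$ arcs, replace her by a directed path $v^1\to\dots\to v^{2m-1}$, with preferences defined by the same rule. Attach one of her arcs at each odd position. Put the incoming arcs first, with the exceptional one last among them. Then put the outgoing arcs, ending with one that is always available. Every agent now has at most three arcs.

If $v$ is matched through the arc at position $j$, match the rest of her path in consecutive pairs. The agents at odd positions before $j$ are then tails, and those after $j$ are heads. If $v$ is a tail, all her incoming arcs are available. After one is used, the hole is forced down the path until it takes $v^j$, which reproduces the original move. If $v$ is a head, the hole can face only the exceptional incoming arc. That arc lies after $j$, so it is unavailable, as before.

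A hole that arrives at $v$ moves down the path. It can leave by any available outgoing arc, and it can always leave by the last one. Thus the new game reproduces the moves of the old one and creates no new dead end. Start with the hole at the last incoming position of $z$, through which it passes whenever $z$ becomes the hole. The conclusions of Step 2 are unchanged. \qed

\end{document}
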